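\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bW}{{\mathbb W}}
\newcommand{\uT}{{\underline T}}
\newcommand{\Ran}{\operatorname{Ran}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Characteristic triples]{A Direct Proof of the Classification of Commuting Contractions by Characteristic Triples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 47A13. Secondary: 47A20, 47A45}
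\keywords{Commuting contractions, characteristic triple, fundamental operators, complete unitary invariant, functional model}

\begin{abstract}
Ball and Sau showed that a commutative tuple of Hilbert-space contractions with completely nonunitary product $T$ is determined up to unitary equivalence by its characteristic triple $(\bG_\sharp,\bW_\sharp,\Theta_T)$. We give a short, self-contained proof which uses neither a lift of the tuple nor a functional model. The characteristic function reduces the problem to two tuples with the same product. The difference $X$ of the adjoints of corresponding factors then satisfies $X=TXT^*$, because the components $\bG_\sharp$ agree, and $T^{*n}X\to0$ strongly, because the components $\bW_\sharp$ agree. Hence $X=0$. The same identities also yield the functional model and the existence and uniqueness of pseudo-commutative contractive lifts.
\end{abstract}

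\maketitle

\section{Introduction}

By a theorem of Sz.-Nagy and Foias \cite{NF}, a completely nonunitary contraction $T$ is determined up to unitary equivalence by its characteristic function $\Theta_T$. The usual proof passes through the minimal dilation of $T$, and this route is hard to follow in several variables. A commuting pair of contractions has commuting isometric lifts by And\^o's theorem \cite{Ando}, but the minimal ones are not unique, and a commuting triple may have none at all \cite{Parrott}.

A way around this difficulty is to study a tuple $\uT=(T_1,\dots,T_d)$ through its product $T=T_1\cdots T_d$. Berger, Coburn and Lebow \cite{BCL} did this for isometries, and Das, Sarkar and Sarkar \cite{DSS} and Sau \cite{Sau} did it for pairs with $T^{*n}\to0$ strongly. The fundamental operators, introduced for the symmetrized bidisk in \cite{BPS} and for the tetrablock in \cite{Bh}, supply part of the information which is lost on passing to the product. Ball and Sau treated pairs in \cite{BSpairs} and general tuples in \cite{BS}. They attach to $\uT$ a \emph{characteristic triple} $(\bG_\sharp,\bW_\sharp,\Theta_T)$, where $\bG_\sharp$ consists of the fundamental operators of the adjoint tuple and $\bW_\sharp$ is a commutative unitary tuple. Their main result \cite[Theorem 7.3]{BS} says that this triple is a complete unitary invariant when $T$ is completely nonunitary.

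The proof in \cite{BS} obtains $\bG_\sharp$ from the theory of $\Gamma$-contractions and $\bW_\sharp$ from an extension theorem in \cite{BCL}. It dilates the fundamental operators to an And\^o tuple, builds a noncommutative isometric lift, and compresses this to a pseudo-commutative contractive lift. It then proves that the latter is unique and transfers it from the Douglas model to the Sz.-Nagy--Foias model. The monograph \cite{BSbook}, the tetrablock version \cite{BStetra} and the $q$-commuting version \cite{Ghosh} also approach the classification through lifts and models.

Our purpose is to show that none of these constructions is needed. The point is that \emph{two tuples with the same product can be subtracted}. Once the products have been identified by means of $\Theta_T$, the operator $X=T_j^*-T_j'^*$ commutes with $T^*$. Equality of the components $\bG_\sharp$ gives $(I-TT^*)X=0$, so that $X=T^nT^{*n}X$ for every $n$. Equality of the components $\bW_\sharp$ says that the right side tends to zero. What remains is to define the invariants, and for this the Cauchy--Schwarz inequality and one telescoping sum suffice. Along the way we find an explicit formula for $\bW_\sharp$, which makes the invariance of the triple evident. The only outside facts used for the main theorem are the relation $TD_T=D_{T^*}T$, the contractivity of $\Theta_T$, and the existence of the minimal unitary extension of an isometry.

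Several ingredients are known, and are proved here so that the whole argument is in view. The results of Section \ref{S:prelim} are classical. Proposition \ref{P:coincide} is proved by the standard uniqueness argument for unitary colligations \cite{Br}, and Section \ref{S:residual} follows Douglas \cite{Doug} and Sz.-Nagy--Foias \cite{NF}. The equations in Lemma \ref{L:fund} are those of \cite{BPS, Bh, BS}, and the norm identity in its proof is familiar from \cite{Ando} and \cite[Chapter VII]{NF}. A direct existence proof for the fundamental operators of a tetrablock contraction is given in \cite{BStetra}. Lemma \ref{L:W} adapts the construction in \cite[Section 2.5]{BS}, and the equation $X=TXT^*$ is of a type studied in \cite{Doug2}. Our contribution is the comparison argument of Section \ref{S:triple}, together with the use of formula \eqref{Wformula} in place of the uniqueness theorem for lifts.

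Section \ref{S:prelim} concerns a single contraction, Section \ref{S:fund} constructs the invariants, and Section \ref{S:triple} proves the main theorem (Theorem \ref{T:main}). Section \ref{S:model}, on which that proof does not depend, recovers the lifting and model theorems \cite[Theorems 6.3 and 6.6]{BS} and reconciles our normalization of $\bW_\sharp$ with the one in \cite{BS}.

\section{Preliminaries}\label{S:prelim}

\subsection{Notation}
The following conventions are in force throughout.
\begin{itemize}
\item For a contraction $A$ we put $D_A=(I-A^*A)^{1/2}$. For the contraction $T$ on $\cH$ under study we write $D=D_T$ and $D_*=D_{T^*}$, and $\cD$, $\cD_*$ are the closures of their ranges. Recall that $TD=D_*T$, and that $D$ and $D_*$ are injective on $\cD$ and $\cD_*$ respectively.
\item $T$ is \emph{completely nonunitary} (c.n.u.) if it is not unitary on any nonzero reducing subspace. In that case a closed subspace which reduces $T$ and contains $\cD$ and $\cD_*$ must be all of $\cH$, since $T$ is unitary on its orthogonal complement.
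\item For a commutative tuple $\uT=(T_1,\dots,T_d)$ of contractions, $T$ is the product $T_1\cdots T_d$, and $T_{(j)}$ is the product with $T_j$ omitted.
\item Objects belonging to a second contraction or tuple carry primes.
\end{itemize}

\subsection{The characteristic function}
The characteristic function of $T$ is $\Theta(z)=\Theta_T(z)=\sum_{n\ge0}z^n\Theta_n\colon\cD\to\cD_*$, where
$$
\Theta_0=-T|_{\cD},\qquad \Theta_n=D_*T^{*(n-1)}D|_{\cD}\quad(n\ge1).
$$
It is a contractive analytic function on the unit disk \cite[Section VI.1]{NF}. The corresponding coefficients for $T^*$ are the $\Theta_n^*$.

\begin{lemma}\label{L:gram}
For $m,r\ge0$ we have, as operators on $\cD$,
\begin{equation}\label{gram}
DT^mT^{*(m+r)}D=\delta_{r0}I-\sum_{k=0}^m\Theta_k^*\Theta_{k+r}.
\end{equation}
\end{lemma}

\begin{proof}
From $T^*T=I-D^2$ and $T^*D_*=DT^*$ we get $\Theta_0^*\Theta_r=\delta_{r0}I-DT^{*r}D$. For $k\ge1$ we have $\Theta_k^*\Theta_{k+r}=DT^{k-1}(I-TT^*)T^{*(k-1+r)}D$. Thus the sum telescopes.
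\end{proof}

\begin{proposition}\label{P:coincide}
Let $T$ and $T'$ be c.n.u.\ contractions, and let $u\colon\cD\to\cD'$ and $u_*\colon\cD_*\to\cD_*'$ be unitaries with $u_*\Theta=\Theta'u$. Then there is a unitary $U\colon\cH\to\cH'$ such that $UT=T'U$, $U|_{\cD}=u$ and $U|_{\cD_*}=u_*$.
\end{proposition}

\begin{proof}
For $n\ge0$, $\xi\in\cD$ and $\eta\in\cD_*$, put $x_n(\xi)=T^{*n}D\xi$ and $y_n(\eta)=T^nD_*\eta$. With the convention $x_{-1}=0$, we have
\begin{equation}\label{action}
Tx_n(\xi)=x_{n-1}(\xi)-y_0(\Theta_n\xi),\qquad Ty_n(\eta)=y_{n+1}(\eta).
\end{equation}
The closed span of these vectors is therefore invariant under $T$, and by symmetry under $T^*$. It contains $\cD$ and $\cD_*$, so it is $\cH$.

All inner products among these vectors are expressed by the $\Theta_n$. For two $x$'s this is \eqref{gram}, for two $y$'s it is \eqref{gram} applied to $T^*$, and $\langle x_n(\xi),y_m(\eta)\rangle=\langle\Theta_{n+m+1}\xi,\eta\rangle$. Hence
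$$
Ux_n(\xi)=x_n'(u\xi),\qquad Uy_n(\eta)=y_n'(u_*\eta)
$$
defines a unitary, and $UT=T'U$ by \eqref{action}. It follows that $UD=D'U$ and $U\cD=\cD'$. So $D'U\xi=Ux_0(\xi)=D'u\xi$ gives $U\xi=u\xi$ for $\xi\in\cD$. In the same way $U|_{\cD_*}=u_*$.
\end{proof}

\subsection{The residual space}\label{S:residual}
Let $Q\ge0$ be defined by the strong limit $Q^2=\lim T^nT^{*n}$, so that $\|Qh\|=\lim\|T^{*n}h\|$. The map $Qh\mapsto QT^*h$ defines an isometry on $\overline{\Ran}\,Q$. Let $W^*$, acting on $\cR\supset\overline{\Ran}\,Q$, be its minimal unitary extension. Then
\begin{equation}\label{WQ}
QT^*=W^*Q,\qquad QT=WQT^*T=WQ-WQD^2.
\end{equation}
Since $W^nQh=W^{n+1}QT^*h$, the spaces $W^nQ\cH$ increase with $n$. By minimality their union is dense in $\cR$.

We regard $\Theta$ also as a contraction from $L^2(\cD)$ to $L^2(\cD_*)$, where $L^2$ refers to the unit circle with variable $\zeta$. Put
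$$
\Delta=(I-\Theta^*\Theta)^{1/2},\qquad \cL=\overline{\Delta L^2(\cD)}.
$$
The operator $\Delta$ commutes with $M_\zeta$. Vectors of $\cD$ are identified with constant functions.

\begin{proposition}\label{P:iota}
There is an isometry $\iota\colon\cL\to\cR$ such that
\begin{equation}\label{iota}
\iota(\zeta^n\Delta\xi)=W^{n+1}QD\xi\qquad(n\in\mathbb Z,\ \xi\in\cD).
\end{equation}
It satisfies $\iota M_\zeta=W\iota$, and its range reduces $W$. If $T$ is c.n.u., then $\iota$ is unitary.
\end{proposition}

\begin{proof}
Letting $m\to\infty$ in \eqref{gram} gives, for $r\ge0$ and $\xi,\xi'\in\cD$,
\begin{align*}
\langle QD\xi,W^rQD\xi'\rangle&=\langle Q^2T^{*r}D\xi,D\xi'\rangle\\
&=\delta_{r0}\langle\xi,\xi'\rangle-\sum_{k\ge0}\langle\Theta_{k+r}\xi,\Theta_k\xi'\rangle
=\langle\Delta\xi,\zeta^r\Delta\xi'\rangle.
\end{align*}
So \eqref{iota} defines an isometry. Clearly $\iota M_\zeta=W\iota$, and $\Ran\iota$ reduces $W$.

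The closed subspace $\cM=\{h\in\cH\colon Qh\in\Ran\iota\}$ contains $\cD$ by \eqref{iota}. It contains $\cD_*$ because $QD_*=WQT^*D_*=WQDT^*$, and it reduces $T$ by \eqref{WQ}. If $T$ is c.n.u., then $\cM=\cH$. In that case $\Ran\iota$ contains every $W^nQ\cH$, so it is $\cR$.
\end{proof}

\section{Fundamental operators and canonical unitaries}\label{S:fund}

From now on $\uT=(T_1,\dots,T_d)$ is a commutative tuple of contractions on $\cH$, and the notation of Section \ref{S:prelim} refers to its product $T$.

\begin{lemma}\label{L:fund}
For each $j$ there are unique bounded operators $G_{j1},G_{j2}$ on $\cD_*$ such that
\begin{equation}\label{fund}
T_j^*-T_{(j)}T^*=D_*G_{j1}D_*,\qquad T_{(j)}^*-T_jT^*=D_*G_{j2}D_*.
\end{equation}
They are contractions, and
\begin{equation}\label{fund2}
D_*T_j^*=G_{j1}D_*+G_{j2}^*D_*T^*,\qquad D_*T_{(j)}^*=G_{j2}D_*+G_{j1}^*D_*T^*.
\end{equation}
\end{lemma}

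\begin{proof}
Write $A=T_j$ and $B=T_{(j)}$, so that $T=AB=BA$. Expanding the norms shows that
\begin{equation}\label{defect}
\|D_*h\|^2=\|D_{B^*}A^*h\|^2+\|D_{A^*}h\|^2=\|D_{B^*}h\|^2+\|D_{A^*}B^*h\|^2.
\end{equation}
Since $A^*-BT^*=D_{B^*}^2A^*$, it follows that
$$
|\langle(A^*-BT^*)h,k\rangle|\le\|D_{B^*}A^*h\|\,\|D_{B^*}k\|\le\|D_*h\|\,\|D_*k\|.
$$
Thus $(D_*h,D_*k)\mapsto\langle(A^*-BT^*)h,k\rangle$ is a well-defined sesquilinear form of norm at most one on $\Ran D_*$. It is represented by a unique operator $G_{j1}$ on $\cD_*$. Exchanging $A$ and $B$ gives $G_{j2}$. Finally,
$$
D_*^2A^*=(A^*-BT^*)+(B^*-AT^*)^*T^*=D_*(G_{j1}D_*+G_{j2}^*D_*T^*).
$$
Cancelling $D_*$ on the left gives the first equation in \eqref{fund2}. The second follows by symmetry.
\end{proof}

The $G_{jk}$ are the \emph{fundamental operators} of the adjoint tuple $\uT^*$. Applying the lemma to $\uT^*$ gives the fundamental operators $F_{j1},F_{j2}$ of $\uT$, which act on $\cD$. For these, the adjoint of the first equation in \eqref{fund2} reads
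\begin{equation}\label{fund3}
T_j^*D\xi=DF_{j1}^*\xi+T^*DF_{j2}\xi\qquad(\xi\in\cD).
\end{equation}

\begin{lemma}\label{L:W}
There is a unique commutative tuple $(W_1,\dots,W_d)$ of unitaries on $\cR$ with product $W$ such that
\begin{equation}\label{Wj}
W_j^*Q=QT_j^*\qquad(j=1,\dots,d).
\end{equation}
The operators $W_{\sharp j}:=\iota^*W_j\iota$ are commuting unitaries on $\cL$ with product $M_\zeta$, and
\begin{equation}\label{Wformula}
W_{\sharp j}^*\Delta f=\Delta(F_{j1}^*+\bar\zeta F_{j2})f\qquad(f\in L^2(\cD)).
\end{equation}
\end{lemma}

\begin{proof}
Letting $n\to\infty$ in $\|T^{*(n+1)}h\|\le\|T^{*n}T_j^*h\|\le\|T^{*n}h\|$ gives $\|QT_j^*h\|=\|Qh\|$. So
$$
Y_j\colon W^nQh\mapsto W^nQT_j^*h
$$
is a well-defined isometry on each space $W^nQ\cH$. These definitions are consistent, because $W^nQh=W^{n+1}QT^*h$ and $T_j^*$ commutes with $T^*$. Hence $Y_j$ extends to an isometry on $\cR$. The $Y_j$ commute and their product is the unitary $W^*$, so each of them is unitary. Put $W_j=Y_j^*$. Uniqueness holds because the displayed formula is forced by \eqref{Wj} and commutation with $W$.

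By \eqref{iota} and \eqref{fund3},
$$
W_j^*\iota(\zeta^n\Delta\xi)=W^{n+1}QDF_{j1}^*\xi+W^nQDF_{j2}\xi
=\iota\big(\zeta^n\Delta(F_{j1}^*+\bar\zeta F_{j2})\xi\big).
$$
This proves \eqref{Wformula} and shows that $\Ran\iota$ is invariant under every $W_j^*$. It is then invariant under $W_j=W\prod_{i\ne j}W_i^*$ as well. So it reduces every $W_j$, and the remaining assertions follow.
\end{proof}

\section{The characteristic triple as a complete unitary invariant}\label{S:triple}

\begin{definition}\label{D:triple}
The \emph{characteristic triple} of $\uT$ is $(\bG_\sharp,\bW_\sharp,\Theta_T)$, where $\bG_\sharp=\{G_{j1},G_{j2}\colon 1\le j\le d\}$ and $\bW_\sharp=(W_{\sharp1},\dots,W_{\sharp d})$.
\end{definition}

This is the triple of \cite[Definition 7.1]{BS}. By the uniqueness in Lemma \ref{L:W}, our $W_j$ are the operators called $W_{\partial j}$ there. They are carried to $\cL$ in \cite{BS} by a unitary $u_{\min}$, introduced for c.n.u.\ $T$. Our $\iota^*$ is such a unitary, and every other choice gives a coinciding triple (Remark \ref{R:umin}). Definition \ref{D:triple} makes sense for arbitrary $T$.

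\begin{definition}\label{D:coincide}
The characteristic triples of $\uT$ and $\uT'$ \emph{coincide} if there are unitaries $u\colon\cD\to\cD'$ and $u_*\colon\cD_*\to\cD_*'$ such that
\begin{itemize}
\item[(i)] $u_*\Theta_T(z)=\Theta_{T'}(z)u$ for $|z|<1$;
\item[(ii)] $u_*G_{jk}=G'_{jk}u_*$ and $\omega_uW_{\sharp j}=W'_{\sharp j}\omega_u$ for all $j$ and $k$.
\end{itemize}
Here $\omega_u=(I_{L^2}\otimes u)|_{\cL}$. By (i) we have $\omega_u\Delta f=\Delta'uf$, so $\omega_u$ is a unitary from $\cL$ onto $\cL'$.
\end{definition}

The next lemma is the heart of the proof.

\begin{lemma}\label{L:rigid}
Let $\uT$ and $\uT'$ be commutative $d$-tuples of contractions on $\cH$ with the same product $T$. If $G_{jk}=G'_{jk}$ and $W_j=W_j'$ for all $j$ and $k$, then $\uT=\uT'$.
\end{lemma}

\begin{proof}
The operator $X=T_j^*-T_j'^*$ commutes with $T^*$. We have $D_*X=0$ by \eqref{fund2}, and $QX=0$ by \eqref{Wj}. The first equation gives $X=TT^*X=TXT^*$. Therefore
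$$
X=T^nXT^{*n}=T^nT^{*n}X\longrightarrow Q^2X=0
$$
strongly as $n\to\infty$.
\end{proof}

\begin{thm}[Ball--Sau {\cite[Theorem 7.3]{BS}}]\label{T:main}
Let $\uT$ on $\cH$ and $\uT'$ on $\cH'$ be commutative $d$-tuples of contractions, with products $T$ and $T'$.
\begin{enumerate}
\item If $U\colon\cH\to\cH'$ is unitary and $UT_j=T_j'U$ for all $j$, then the characteristic triples coincide by way of $u=U|_{\cD}$ and $u_*=U|_{\cD_*}$.
\item If $T$ and $T'$ are c.n.u.\ and the characteristic triples coincide, then $\uT$ and $\uT'$ are unitarily equivalent.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of (1)]
The unitary $U$ carries $T,D,D_*$ to $T',D',D_*'$, which gives condition (i). By the uniqueness in Lemma \ref{L:fund}, $u_*G_{jk}=G'_{jk}u_*$ and $uF_{jk}=F'_{jk}u$. Formula \eqref{Wformula} now shows that $\omega_uW_{\sharp j}^*=W_{\sharp j}'^*\omega_u$, and condition (ii) follows.
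\end{proof}

\begin{proof}[Proof of (2)]
Let $(u,u_*)$ implement the coincidence, and let $U$ be given by Proposition \ref{P:coincide}. The tuple $\uT''$ on $\cH$ defined by $T_j''=U^*T_j'U$ has product $T$. By part (1), the pair $(u,u_*)$ carries the triple of $\uT''$ to that of $\uT'$. By hypothesis it does the same for the triple of $\uT$. Hence $G''_{jk}=G_{jk}$ and $W''_{\sharp j}=W_{\sharp j}$. Since $\iota$ is unitary and depends only on $T$, we get $W_j''=W_j$. Lemma \ref{L:rigid} gives $\uT''=\uT$, that is, $UT_j=T_j'U$ for all $j$.
\end{proof}

\begin{remark}
By \eqref{Wformula}, $\bW_\sharp$ is determined by $\Theta_T$ and the $F_{jk}$. So for c.n.u.\ $T$ the data $(\{F_{jk}\},\{G_{jk}\},\Theta_T)$ also form a complete unitary invariant. An invariant of this kind was considered for tetrablock contractions by Bisai and Pal; see the account of their work in the introduction of \cite{BStetra}.
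\end{remark}

\section{Pseudo-commutative contractive lifts and the functional model}\label{S:model}

Recall that $(\Pi,\cK,V)$ is a \emph{minimal isometric lift} of $T$ if $\Pi\colon\cH\to\cK$ and $V\colon\cK\to\cK$ are isometries, $V^*\Pi=\Pi T^*$, and the spaces $V^n\Pi\cH$ $(n\ge0)$ span $\cK$. Any two such lifts are related by a unitary which intertwines the $V$'s and matches the $\Pi$'s \cite[Theorem I.4.1]{NF}.

\begin{definition}[{\cite[Definition 6.1]{BS}}]
A \emph{pseudo-commutative contractive lift} of $\uT$ consists of a minimal isometric lift $(\Pi,\cK,V)$ of $T$ and bounded operators $S_1,\dots,S_d$ on $\cK$ such that $S_j$ and $\widetilde S_j:=S_j^*V$ commute with $V$, and
$$
S_j^*\Pi=\Pi T_j^*,\qquad \widetilde S_j^*\Pi=\Pi T_{(j)}^*\qquad(j=1,\dots,d).
$$
\end{definition}

Following Douglas \cite{Doug}, we put
\begin{equation}\label{douglas}
\cK=H^2(\cD_*)\oplus\cR,\qquad V=M_z\oplus W,\qquad \Pi h=\Big(\sum_{n\ge0}z^nD_*T^{*n}h\Big)\oplus Qh.
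\end{equation}
The Sz.-Nagy--Foias model space is
$$
\cH_\Theta=\big(H^2(\cD_*)\oplus\cL\big)\ominus\{\Theta f\oplus\Delta f\colon f\in H^2(\cD)\}.
$$

\begin{thm}[{\cite[Theorems 6.3 and 6.6]{BS}}]\label{T:model}
Let $\uT$ be a commutative tuple of contractions.
\begin{enumerate}
\item The data \eqref{douglas} and the operators $S_j=M_{G_{j1}^*+zG_{j2}}\oplus W_j$ form a pseudo-commutative contractive lift of $\uT$, and $\|S_j\|\le1$.
\item Any two pseudo-commutative contractive lifts of $\uT$ are unitarily equivalent.
\item If $T$ is c.n.u., then $(I\oplus\iota^*)\Pi$ is a unitary from $\cH$ onto $\cH_\Theta$. It carries $T_j$, $T_{(j)}$ and $T$, respectively, to the compressions to $\cH_\Theta$ of
$$
M_{G_{j1}^*+zG_{j2}}\oplus W_{\sharp j},\qquad M_{G_{j2}^*+zG_{j1}}\oplus\prod_{i\ne j}W_{\sharp i},\qquad M_z\oplus M_\zeta.
$$
\end{enumerate}
\end{thm}

\begin{proof}[Proof of (1)]
The map $\Pi$ is isometric because $\sum_n\|D_*T^{*n}h\|^2=\|h\|^2-\|Qh\|^2$. Comparing Taylor coefficients and using \eqref{WQ} and \eqref{iota}, we find $V^*\Pi=\Pi T^*$ and
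\begin{equation}\label{wandering}
(\Pi-V\Pi T^*)h=D_*h\oplus0,\qquad (V\Pi-\Pi T)h=\Theta Dh\oplus\iota\Delta Dh.
\end{equation}
By the first identity, the closed span of the $V^n\Pi\cH$ contains $H^2(\cD_*)\oplus0$. It therefore contains every $0\oplus W^nQh$, so the lift is minimal.

Since $M_z^*M_z=I$, we have $\widetilde S_j=M_{G_{j2}^*+zG_{j1}}\oplus\prod_{i\ne j}W_i$. Thus $S_j$ and $\widetilde S_j$ commute with $V$. The $n$th Taylor coefficient of the first component of $S_j^*\Pi h$ is
$$
(G_{j1}D_*+G_{j2}^*D_*T^*)T^{*n}h=D_*T^{*n}T_j^*h
$$
by \eqref{fund2}, and the second component is $QT_j^*h$ by \eqref{Wj}. So $S_j^*\Pi=\Pi T_j^*$, and likewise $\widetilde S_j^*\Pi=\Pi T_{(j)}^*$.

Finally, with $A=T_j$ and $B=T_{(j)}$, equations \eqref{fund} give
$$
\langle(G_{j1}+\bar zG_{j2}^*)D_*h,D_*k\rangle
=\langle D_{B^*}A^*h,D_{B^*}k\rangle+\bar z\langle D_{A^*}h,D_{A^*}B^*k\rangle.
$$
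For $|z|\le1$ this has modulus at most $\|D_*h\|\,\|D_*k\|$, by the Cauchy--Schwarz inequality and \eqref{defect}. Hence $\|S_j\|\le1$.
\end{proof}

\begin{proof}[Proof of (2)]
It suffices to show that $S_j$ is determined by $\uT$ and $(\Pi,\cK,V)$. In any such lift, $S_j$ commutes with $V$ and $V^*S_j=\widetilde S_j^*$. Therefore
$$
\Pi^*V^{*n}S_jV^m\Pi=
\begin{cases}
\Pi^*S_jV^{m-n}\Pi=T_jT^{m-n}, & m\ge n,\\
\Pi^*V^{*(n-m-1)}\widetilde S_j^*\Pi=T^{*(n-m-1)}T_{(j)}^*, & m<n.
\end{cases}
$$
By minimality these operators determine $S_j$.
\end{proof}

\begin{proof}[Proof of (3)]
Let $\cN$ be the closed span of the spaces $V^n(V\Pi-\Pi T)\cH$, $n\ge0$. By \eqref{wandering}, it is the range of the isometry $f\mapsto\Theta f\oplus\iota\Delta f$ on $H^2(\cD)$. It is orthogonal to $\Pi\cH$ because $\Pi^*V=T\Pi^*$. The space $\Pi\cH\oplus\cN$ is invariant under $V$, so it equals $\cK$ by minimality. As $\iota$ is unitary, $(I\oplus\iota^*)\Pi$ has range $\cH_\Theta$. The rest follows from $T_j=\Pi^*S_j\Pi$, $T_{(j)}=\Pi^*\widetilde S_j\Pi$ and $T=\Pi^*V\Pi$.
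\end{proof}

\begin{remark}\label{R:umin}
Let $T$ be c.n.u. The operator $u_{\min}$ of \cite{BS} is a unitary $v\colon\cR\to\cL$ such that $vW=M_\zeta v$ and $(I\oplus v)\Pi$ has range $\cH_\Theta$. By Theorem \ref{T:model}, $\iota^*$ has these properties. We check that the choice of $v$ is immaterial.

For any such $v$, the unitary $I\oplus v\iota$ commutes with $M_z\oplus M_\zeta$ and maps $\cH_\Theta$ onto itself. So it also maps $\{\Theta f\oplus\Delta f\colon f\in H^2(\cD)\}$ onto itself. It thereby induces a unitary on $H^2(\cD)$ commuting with the shift, which must be a constant unitary $u$ on $\cD$. This means that $\Theta u=\Theta$ and $v\iota\Delta f=\Delta uf$ for $f\in H^2(\cD)$. The first equation gives $u\Delta=\Delta u$. The second then gives $v\iota=\omega_u$, since both sides commute with $M_\zeta$. Hence $vW_jv^*=\omega_uW_{\sharp j}\omega_u^*$, and the triple formed with $v$ coincides with ours by way of $(u,I)$. Since coincidence is an equivalence relation, the criterion in Theorem \ref{T:main} is the same for every choice of $u_{\min}$.
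\end{remark}

\end{document}
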